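\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Laser cooling into entangled states\\ at a size-independent rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lasers and ordinary spontaneous emission can pump interacting atoms into an entangled ground state. We determine which pure lattice states can be reached in this way with unit fidelity, at a rate independent of the number $N$ of sites, when the interaction is static, frustration free and of finite range. Two conditions are together necessary and sufficient: shallow circuits approximate the state locally, and its local constraints determine its local marginals. For every such state, in any dimension, one laser frequency and single-atom decay reduce the global error to $\varepsilon$ in a time $O(\log(N/\varepsilon))$. Examples include all injective matrix product states and the two-dimensional Ising tensor network state, which can be cooled precisely when $\beta<\beta_c$.
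\end{abstract}

\section{Introduction}

An atom which scatters light passes entropy to the radiation field. If a collection of atoms has a single state which scatters no light, population can collect there from any initial state. Kraus {\em et al.}~\cite{Kraus} and Verstraete {\em et al.}~\cite{VWC} showed that this dark state can be highly entangled when the jump operators act on several atoms. Ticozzi and Viola~\cite{TV} characterised the states which such operators can stabilise, without regard to the time this takes.

Vacanti and Beige~\cite{VB} proposed to dispense with many-atom jump operators. In their scheme an interaction $H_{\rm Int}$ shifts its own ground state out of resonance, and the atoms decay independently. Off-resonant excitation keeps the fidelity below one, up to $2^N-1$ laser frequencies are needed, and the relevant detuning falls as $1/N$ for local interactions. They left the efficiency at large $N$ open. Cho {\em et al.}~\cite{Cho} later treated stabiliser states, and Reiter {\em et al.}~\cite{Reiter} obtained GHZ states in a time polynomial in $N$ and $1/\varepsilon$. Both schemes use shared oscillator modes and retain an off-resonant error.

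Faster convergence has been proved with other resources. Zhan {\em et al.}~\cite{Zhan} cool weakly interacting systems in logarithmic time, using jump operators with decaying tails. Yu {\em et al.}~\cite{Yu} cool weakly interacting fermions in polylogarithmic time with a shaped pulse. The closest result to ours is due to Baruah {\em et al.}~\cite{Baruah}. Their finite-range, many-atom jump operators prepare injective matrix product states (MPS) in a time $O(\log(N/\varepsilon))$. In higher dimensions their proof covers projected entangled pair states (PEPS) whose tensors are close to isometries. They expect, but do not prove, an extension to PEPS with gapped parent Hamiltonians.

Here we replace such perturbative assumptions by a necessary and sufficient condition, and we use only single-atom spontaneous emission. Unlike Ref.~\cite{VB}, we design $H_{\rm Int}$ for the target and illuminate only auxiliary atoms. In return the stationary fidelity is exactly one and a single laser frequency suffices. No coupling strength depends on $N$, and the gap of $H_{\rm Int}$ and the cooling rate stay bounded away from zero. All estimates hold for the full master equation.

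Section~\ref{model} sets up the model. Section~\ref{mech} states the main result and proves both directions. Section~\ref{examples} applies it to specific states, and Section~\ref{concl} discusses its limitations.

\section{Theoretical model}\label{model}

This section describes the qubits, the atoms which cool them, and their master equation. We set $\hbar=1$. All statements concern sufficiently large $N$. The word ``bounded'' and the positive constants $C,c$, which may change between lines, always refer to bounds independent of $N$. A function of $r$ is called {\em negligible} if it decays faster than every power of $r$, uniformly in $N$.

\subsection{The qubits and the target state}

Consider a periodic cubic lattice $\Lambda$ of $N$ sites in $D$ dimensions, with a bounded number of qubits per site. Distances $d(x,y)$ are taken in the maximum norm. We write $B(x,R)$ for the ball of radius $R$ around $x$ and $A^{+r}$ for the sites within distance $r$ of a set $A$. For each size a pure target state $\psi$ is given. It need not be translation invariant.

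Let $Q_A$ project onto the kernel of the reduced state $\psi_A$, and let $Q(x,R)=Q_{B(x,R)}$. A measurement of $Q_A$ with outcome 1 reveals a defect in $A$. If $O$ is supported in $A$ and $O\ket\psi=0$, then $O=OQ_A$. For Hermitian $O$ this gives
\begin{equation}\label{dom}
\pm O\le\|O\|\,Q_A .
\end{equation}
In particular, $Q_A\le Q_{A'}$ when $A\subset A'$.

\subsection{The cooling device}

Each site also holds a bounded number of {\em coolant atoms}, labelled by $k$. They have long-lived levels $\ket0,\ket1$ and an excited level $\ket e$. One laser drives all $\ket1$--$\ket e$ transitions. In its rotating frame,
\begin{equation}
H=H_{\rm Int}+\sum_k\Big[\Delta\ket e\bra e+\tfrac12\Omega\big(\ket e\bra1+\ket1\bra e\big)\Big]_k .
\end{equation}
The desired state of all atoms is $\ket\Psi=\ket\psi\otimes\ket{0\cdots0}$. The interaction $H_{\rm Int}$ consists of a bounded number of terms per site, each of bounded norm and range. Each term conserves the number of atoms in $\ket e$, is positive semidefinite and annihilates $\ket\Psi$. Thus $\Psi$ is a frustration-free ground state.

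\subsection{Spontaneous emission and the cooling rate}

The level $\ket e$ decays into $\ket j$ at a rate $\Gamma_j$, with $\Gamma_0>0$ and $\Gamma=\Gamma_0+\Gamma_1$. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation is
\begin{equation}\label{master}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_k\sum_{j=0,1}\Gamma_j\,\mathcal D\big[\ket j\bra e_k\big]\rho .
\end{equation}
We call $\psi$ {\em coolable} if some device of this kind achieves
\begin{equation}\label{cool}
\|\rho(t)_A-\Psi_A\|_1\le C|A|\,e^{-\gamma t}
\end{equation}
for every initial state and every $A\subset\Lambda$, with $\gamma>0$ independent of $N$. For $A=\Lambda$, the global error is then below $\varepsilon$ after a time $\gamma^{-1}\log(CN/\varepsilon)$.

\section{The cooling mechanism}\label{mech}

We first explain the idea and state the result. Sections~\ref{repair}--\ref{laser} then construct the device, and Section~\ref{necessity} proves the converse.

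\subsection{Sideband cooling without a carrier}

Let $a_k=\ket0\bra1_k$, and let $L_k$ be qubit operators with $L_k\ket\psi=0$. For any fixed $J>0$ we choose
\begin{equation}\label{Hint}
H_{\rm Int}=J\sum_k\Big[(a_k+\eta L_k)^\dagger(a_k+\eta L_k)+a_k^\dagger a_k\Big],
\qquad \Delta=\tfrac32\Gamma,\qquad \Omega^2=10J\Gamma .
\end{equation}
The term $\eta J\,a_k^\dagger L_k$ acts as a red sideband. It applies $L_k$ and moves a coolant atom to $\ket1$, from where the laser pumps it back to $\ket0$. Nothing drives the atoms out of $\ket\Psi$, even off resonance. The difficulty is that removing one defect can create others nearby. We must find operators $L_k$ for which removal wins, and show that $\eta$ need not shrink with $N$.

\subsection{Which states can be cooled}

A unitary $W$ has {\em range} $r$ if conjugation by $W$ or $W^\dagger$ maps operators on any set $A$ to operators on $A^{+r}$. Consider two conditions, in which $\delta$ is a negligible function.

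\begin{itemize}
\item[(S)] {\em Shallow approximation.} For every $r$ there is a unitary $W$ of range $r$, acting on the qubits and on arbitrary finite-dimensional ancillas at each site, such that the qubit marginals of $\ket\sigma=W\ket{0\cdots0}$ obey $\|\sigma_A-\psi_A\|_1\le|A|\,\delta(r)$ for all $A$.
\item[(I)] {\em Local indistinguishability.} For all $x$ and $r$, every state $\varphi$ with $\Tr[\varphi\,Q(x,2r)]=0$ obeys $\|\varphi_{B(x,r)}-\psi_{B(x,r)}\|_1\le\delta(r)$.
\end{itemize}
Condition (I) is a form of the local topological order condition of Michalakis and Zwolak~\cite{MZ}.

\medskip\noindent{\bf Main result.} {\em The state $\psi$ is coolable if and only if it satisfies (S) and (I). In that case the device can be chosen as in Eq.~(\ref{Hint}), with $\eta$ independent of $N$. Among the states with no atom in $\ket e$, the state $\Psi$ is then the only ground state of $H_{\rm Int}$, with a gap of at least $J\eta^2/3$.}

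\subsection{Repairing a region}\label{repair}

Assume (S) and (I). We show that for every $r$ and every set $X$ there is a channel $\Phi_X$ on the qubits in $X^{+r}$, with $\Phi_\emptyset={\rm id}$, such that
\begin{equation}\label{rep}
\Phi_X^\dagger(Q_A)\le|A|\,\delta'(r)+4\sum_{y\in A^{+r}\setminus X}Q(y,2r)
\end{equation}
for all $A$, where $\delta'$ is negligible. Up to a small error, $\Phi_X$ clears the interior of $X$ and creates defects only near existing ones.

We begin by showing that a ball is almost uncorrelated with everything outside a larger ball, a property known as local purifiability~\cite{KKR}. Let $d_P$ be the purified distance. It is a metric, contracts under channels, and satisfies $\frac12\|\rho-\rho'\|_1\le d_P(\rho,\rho')\le\|\rho-\rho'\|_1^{1/2}$. Fix $x$ and put
\[
\epsilon(R)=d_P(\psi_{AF},\psi_A\otimes\psi_F),\qquad A=B(x,R),\quad F=\Lambda\setminus B(x,2R).
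\]
Split $F$ into the shell $M=B(x,4R)\setminus B(x,2R)$ and the rest $F'$. By Uhlmann's theorem, an isometry $M\to M_1M_2$ brings $\psi$ within $\epsilon(2R)$ of a product of two pure states, one on $B(x,2R)M_1$ and one on $M_2F'$. Define a channel from $M$ to $F$ which applies this isometry, discards $M_2$, prepares the second pure state afresh and undoes the isometry. It maps $\psi_{B(x,4R)}$ to within $2\epsilon(2R)$ of $\psi$. Applying it to both $\psi_{AM}$ and $\psi_A\otimes\psi_M$ gives
\begin{equation}
\epsilon(R)\le4\epsilon(2R)+d_P(\psi_{AM},\psi_A\otimes\psi_M)
\le4\epsilon(2R)+\big[2(9R)^D\delta(\lfloor R/2\rfloor)\big]^{1/2}.
\end{equation}
The last step uses (S), since $\sigma_{AM}=\sigma_A\otimes\sigma_M$ for range $\lfloor R/2\rfloor$. As $\epsilon$ vanishes once $F$ is empty, iteration shows that $\epsilon(R)$ is negligible.

Now take $W$ and $\sigma$ of range $r$, and let $\chi$ be the reduced state of all the ancillas in $\sigma$. On the qubits of $B(y,2r)$ the states $\sigma$ and $\psi$ differ negligibly. By Uhlmann's theorem, $\sigma$ is therefore negligibly far from the image of $\psi$ under an isometry which acts only outside this ball and produces the ancillas. Since $\epsilon(r)$ is negligible,
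\begin{equation}\label{prod}
\|\sigma_{B(y,r),\,{\rm ancillas}}-\psi_{B(y,r)}\otimes\chi\|_1\quad\text{is negligible.}
\end{equation}

Introduce the commuting projectors $\pi_y=W(1-\ket0\bra0_y)W^\dagger$, where $\ket0_y$ refers to the qubits and ancillas of site $y$. For any $0\le O\le1$ and any projector $\Pi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
O\le2\|\Pi O\Pi\|+2(1-\Pi).
\end{equation}
For $\Pi=\prod_{y\in A^{+r}}(1-\pi_y)$ we have $\Pi Q_A\Pi=\bra\sigma Q_A\ket\sigma\,\Pi$, because $W^\dagger Q_AW$ is supported in $A^{+r}$. Hence
\begin{equation}\label{union}
Q_A\le2|A|\,\delta(r)+2\sum_{y\in A^{+r}}\pi_y .
\end{equation}

The channel $\Phi_X$ adjoins ancillas in the state $\chi$, applies $W^\dagger$, resets the sites in $X$ to $\ket0$, applies $W$ and discards the ancillas. Here $\chi$ plays the part of an inverse of $\psi$, as in Kitaev's notion of an invertible state. The three middle steps together act only on $X^{+r}$. In the Heisenberg picture they send $\pi_y$ to zero for $y\in X$ and leave it unchanged otherwise. Equation~(\ref{union}) therefore yields
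\[
\Phi_X^\dagger(Q_A)\le2|A|\,\delta(r)+2\sum_{y\in A^{+r}\setminus X}\nu_y,
\qquad \nu_y=\Tr_{\rm ancillas}[(1\otimes\chi)\pi_y].
\]
The operator $\nu_y$ lies between 0 and 1 and is supported in $B(y,r)$. Its expectation value in $\psi$ is negligible, by Eq.~(\ref{prod}) and $\pi_y\ket\sigma=0$. By (I), the same is true in every state annihilated by $Q(y,2r)$. Equation~(\ref{CS}) now bounds $\nu_y$ by $2Q(y,2r)$ plus a negligible constant. This proves Eq.~(\ref{rep}).

\subsection{Counting defects on different scales}\label{count}

Next we bound the defects seen by large balls in terms of those seen by small ones, without assuming a spectral gap. For a site $x_0$ and $0<\mu\le1$, define
\begin{equation}
E(R)=\sum_xw_x\,Q(x,R),\qquad w_x=\big(1+\mu\,d(x,x_0)\big)^{-D-1}.
\end{equation}
The weights obey $w_x\le w_y(1+\mu\,d(x,y))^{D+1}$, and their sum is bounded for fixed $\mu$.

Let $R\ge3r$. Take Eq.~(\ref{rep}) with $X=\emptyset$ and $A=B(x,R)$, and multiply it on both sides by $Q(x,2R)$. The projectors in it are unchanged, while the constant acquires a factor $Q(x,2R)$. Summing over $x$ gives
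\begin{equation}\label{three}
E(R)\le(3R)^D\Big[\delta'(r)\,E(2R)+4(1+2\mu R)^{D+1}E(2r)\Big].
\end{equation}
We claim that, for some $R_0$ independent of $N$, $\mu$ and $x_0$,
\begin{equation}\label{double}
E(2R)\le R^{2D+2}E(R)\qquad(R\ge R_0).
\end{equation}
This is trivial when $R$ exceeds the diameter of $\Lambda$. Suppose it holds for $2R$. Equation~(\ref{three}), with $2R$ in place of $R$ and $r=\lfloor R/2\rfloor$, then gives
\[
E(2R)\le(6R)^D(2R)^{2D+2}\delta'(\lfloor R/2\rfloor)\,E(2R)+4(6R)^D(1+4R)^{D+1}E(R).
\]
For large $R$ the first coefficient is at most $\frac12$ and the second is at most $\frac12R^{2D+2}$. Downward induction proves the claim.

Inserting Eq.~(\ref{double}) into Eq.~(\ref{three}) gives a bound proportional to the volume,
\begin{equation}\label{volume}
E(R)\le2^{D+4}(3R)^D\,E(2r),
\end{equation}
provided that $R\ge\max(3r,R_0)$, $\mu R\le\frac12$ and $(3R)^DR^{2D+2}\delta'(r)\le\frac12$. Equation~(\ref{double}) also shows that $\ket\psi$ spans the kernel of $E(R)$ for $R\ge R_0$, since $Q_\Lambda=1-\ket\psi\bra\psi$.

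\subsection{Choosing the operators $L_k$}\label{drift}

The channel $\Phi_X$ slightly damages $\psi$, so we use it only after a defect has been detected. The estimate below compares the volume of a block with its surface, as for classical block dynamics~\cite{DSVW}. Fix a large $r$ and set
\begin{equation}\label{scales}
g=(8r+1)^D,\quad m=rg^2,\quad b=8mgr+5r,\quad \ell=r^2g\,b^D,\quad\mu=\frac1{4\ell}.
\end{equation}
Write $q_y=Q(y,2r)$ and $V=E(2r)$.

Consider a block $X=B(z,\ell)$. Each $q_y$ overlaps fewer than $g$ others, so those with $y\in X$ can be arranged in $g$ layers of disjoint projectors. Measure them layer by layer, then again in reverse order, and do all of this $m$ times. Call the resulting non-selective channel $\mathcal T$. Let $Y$ be the product of the $1-q_y$ in one forward pass, and let $Z=Y^\dagger Y$. The branch with no defect is $\mathcal Z\rho=Z^m\rho Z^m$. We repair in all other branches:
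\begin{equation}
\mathcal M_z=\mathcal Z+\Phi_X\circ(\mathcal T-\mathcal Z),\qquad
\cG=\sum_z(\mathcal M_z-{\rm id})=\sum_k\mathcal D[L_k].
\end{equation}
The operators $L_k$ belonging to $z$ are $1-Z^m$ and a minimal set of Kraus operators of $\Phi_X\circ(\mathcal T-\mathcal Z)$. Here we used $\mathcal D[Z^m]=\mathcal D[1-Z^m]$, which holds because $Z$ is Hermitian. These operators all annihilate $\ket\psi$. They have norm at most one and are supported in $B(z,\ell+2r)$, so their number is bounded. We place one coolant atom for each of them at $z$.

We need the detectability lemma of Anshu, Arad and Vidick~\cite{AAV}. It states that if each projector $q_y$ commutes with all but at most $g$ others, then any product $Y$ of all the $1-q_y$ obeys $Y(\sum_yq_y)Y^\dagger\le g^2(1-YY^\dagger)$. Since $0\le Z\le1$, this and Eq.~(\ref{dom}) give
\begin{equation}\label{DL}
Z^m\Big(\sum_{y\in X}q_y\Big)Z^m\le g^2Z^{2m-1}(1-Z)\le\frac{g^2}{m}\,Q(z,2\ell).
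\end{equation}
Note also that $\mathcal T-\mathcal Z$ is completely positive and $(\mathcal T-\mathcal Z)^\dagger(1)=1-Z^{2m}\le Q(z,2\ell)$. Put $\delta''=(4r+1)^D\delta'(r)$. There are three cases.

If $d(x,z)>\ell+4r$, then $\mathcal M_z^\dagger q_x=q_x$.

If $d(x,z)\le\ell-3r$, then Eq.~(\ref{rep}) gives $\Phi_X^\dagger q_x\le\delta''$, so that
\begin{equation}
\mathcal M_z^\dagger q_x\le Z^mq_xZ^m+\delta''Q(z,2\ell).
\end{equation}

In the remaining case, Eq.~(\ref{rep}) gives $\Phi_X^\dagger q_x\le\delta''+4g\,Q(x,5r)$. As also $q_x\le4g\,Q(x,5r)$,
\begin{equation}
\mathcal M_z^\dagger q_x\le4g\,\mathcal T^\dagger Q(x,5r)+\delta''Q(z,2\ell)\le4g\,Q(x,b)+\delta''Q(z,2\ell).
\end{equation}
The last step follows from Eq.~(\ref{dom}), because $\mathcal T$ preserves $\psi$ and each of its $2mg$ layers enlarges a support by at most $4r$.

For a given $x$, at least $(2\ell)^D$ centres $z$ fall into the last two cases, and at most $C_Dr\ell^{D-1}$ fall into the last one. Here $C_D$ depends only on $D$. In both cases $w_x\le2^{D+1}w_z$. Summing and using Eq.~(\ref{DL}), we obtain
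\[
\cG^\dagger V\le-(2\ell)^DV+C_D\Big(\frac{g^2}m+\ell^D\delta''\Big)E(2\ell)+C_D\,g\,r\,\ell^{D-1}E(b).
\]
The lengths $b$ and $2\ell$ are polynomial in $r$, so Eq.~(\ref{volume}) applies to both when $r$ is large. With Eq.~(\ref{scales}), the positive terms are then at most $C_D\ell^D(r^{-1}+\ell^D\delta'')V$. The bracket tends to zero as $r$ grows. We can therefore fix $r\ge R_0$, independently of $N$, such that for every $x_0$
\begin{equation}\label{contract}
\cG^\dagger V\le-V .
\end{equation}

This also gives the gap. Let $\varphi\perp\psi$ be an eigenstate of $\sum_kL_k^\dagger L_k$ with eigenvalue $\lambda$. Keeping only the evolution without jumps gives $e^{t\cG}\varphi\ge e^{-\lambda t}\varphi$. Since $\Tr[\varphi V]>0$, Eq.~(\ref{contract}) forces $\lambda\ge1$. Finally, $H_{\rm Int}\ge\frac13J\sum_k(a_k^\dagger a_k+\eta^2L_k^\dagger L_k)$, which gives the stated gap for $\eta\le1$.

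\subsection{Convergence of the full master equation}\label{laser}

Damped ancillas are a known way of imitating jump operators~\cite{VWC,PCC,Kashyap}. To keep the target exact at fixed $\eta$, we correct the observable $V$ instead of approximating the dynamics. This is a version of the perturbed test function method~\cite{Kushner}.

Write $\mathcal L^\dagger=\cA_0+\eta\cA_1+\eta^2\cA_2$, where $\cA_0$ acts on each coolant atom separately and
\[
\cA_1=iJ\sum_k\big[a_k^\dagger L_k+L_k^\dagger a_k,\,\cdot\,\big],\qquad
\cA_2=iJ\sum_k\big[L_k^\dagger L_k,\,\cdot\,\big].
\]
The part $\cA_0$ describes optical pumping into $\ket0$. On a local operator $O$, the evolution $e^{t\cA_0}O$ thus converges exponentially to $\cP O=\bra{0\cdots0}O\ket{0\cdots0}\otimes1$. The map $\cS=\int_0^\infty(e^{t\cA_0}-\cP)\,dt$ does not enlarge supports and satisfies $\cA_0\cS=\cP-1$.

Call an operator {\em admissible} if it equals $\sum_xw_xO_x$, where each $O_x$ is Hermitian, has bounded norm, is supported within a bounded distance of $x$, and annihilates $\ket\Psi$. Examples are $V$ and $n=\sum_kw_kn_k$, where $n_k=1-\ket0\bra0_k$ and $w_k$ is the weight of the site of atom $k$. Every Hamiltonian term and jump operator is local and annihilates $\ket\Psi$. Hence $\cA_0$, $\cA_1$, $\cA_2$, $\cP$ and $\cS$ preserve admissibility.

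The projector onto the kernel of $\Psi_A$ is at most $Q_A+\sum_{k\in A}n_k$. Equation~(\ref{dom}), applied to $\Psi$, and Eq.~(\ref{double}) therefore show that
\begin{equation}\label{adm}
\pm O\le C(V+n)\qquad\text{for admissible }O.
\end{equation}
The error terms below are thus proportional to the number of defects, rather than to $N$.

Define the admissible operators
\begin{equation}
V_1=\cS\cA_1V,\qquad V_2=\cS\big(\cA_1V_1+\cA_2V+Jn\big),\qquad \tilde V=V+\eta V_1+\eta^2V_2 .
\end{equation}
Using $\cA_0V=0$ and $\cP\cA_1V=\cP n=0$, we obtain the exact identity
\begin{equation}\label{identity}
\mathcal L^\dagger\tilde V=\eta^2\big(\cP\cA_1V_1+\cA_2V-Jn\big)+\eta^3\big(\cA_2V_1+\cA_1V_2\big)+\eta^4\cA_2V_2 .
\end{equation}
To evaluate the first term, note that $e^{t\cA_0}a=a\,e^{-iKt}$, where in the basis $\ket1,\ket e$
\[
K=\begin{pmatrix}2J&\Omega/2\\ \Omega/2&\Delta-i\Gamma/2\end{pmatrix}.
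\]
Hence $\cS a=-i\,aK^{-1}$ and $V_1=J\sum_k\big([L_k^\dagger,V]\,a_kK_k^{-1}+{\rm H.c.}\big)$. The laser parameters in Eq.~(\ref{Hint}) give $u\equiv J\bra1K^{-1}\ket1=1+i$. It follows that
\begin{equation}\label{second}
\cP\cA_1V_1=iJ\sum_k\Big(u^*L_k^\dagger[V,L_k]-u\,[L_k^\dagger,V]L_k\Big)=2J\,\cG^\dagger V-\cA_2V .
\end{equation}
The light shift cancels the term $\cA_2V$. Combining Eqs.~(\ref{contract}), (\ref{adm}), (\ref{identity}) and (\ref{second}), we find
\begin{equation}\label{lyap}
\mathcal L^\dagger\tilde V\le-(J\eta^2-C\eta^3)(V+n)\le-\tfrac12J\eta^2(V+n)
\end{equation}
for a small $\eta$ which depends on neither $N$ nor $x_0$. Changing $u$ adds to Eq.~(\ref{second}) an admissible operator of order $|u-1-i|$. The laser parameters therefore need only be set to an accuracy independent of $N$.

Let $f(t)$ and $v(t)$ be the expectation values of $V+n$ and $\tilde V$. We have shown that $|v|\le Cf$ and $\dot v\le-cf$, and $f$ is bounded. So $f$ is integrable and $v$ decreases to zero. In particular $v\ge0$ and $\dot v\le-2\gamma v$ for some $\gamma>0$ independent of $N$. Thus $\int_t^\infty f\le v(t)/c\le Ce^{-2\gamma t}$. The Cauchy--Schwarz inequality on unit intervals gives
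\begin{equation}\label{root}
\int_t^\infty\sqrt{f(s)}\,ds\le Ce^{-\gamma t}.
\end{equation}

Any Hamiltonian term or jump operator $O$ located at $x_0$ satisfies $O^\dagger O\le C(V+n)$ by Eq.~(\ref{adm}). Hence $\|O\rho\|_1\le C\sqrt f$. Only $O(|A|)$ terms contribute to $\dot\rho_A$, and we may choose $x_0$ separately for each. Equation~(\ref{root}) then shows that $\rho(t)$ converges and that $\|\rho(t)_A-\rho(\infty)_A\|_1\le C|A|e^{-\gamma t}$. The limit has $f=0$, so it equals $\Psi$. This proves Eq.~(\ref{cool}).

\subsection{Why both conditions are necessary}\label{necessity}

We use the Lieb--Robinson bound in the following form~\cite{BK,NSY}. Consider a Hamiltonian or Lindblad generator, possibly time dependent, with one term of bounded norm in each ball $B(x,r_0)$. Deleting terms which are not contained in $A^{+R}$ changes the evolution of an observable $O$ on $A$ by at most
\begin{equation}\label{LR}
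\|O\|\,|A|\;{\rm poly}(R,t)\;e^{(v_0t-R)/2r_0},\qquad v_0=O(r_0^{D+1}),
\end{equation}
whatever the dimension of the sites.

Suppose that $\psi$ is coolable. For (I) we follow Cubitt {\em et al.}~\cite{CLMP}. If $\Tr[\varphi\,Q(x,2r)]=0$, then every Hamiltonian term and jump operator inside $B(x,2r)$ annihilates $\varphi\otimes\ket{0\cdots0}\bra{0\cdots0}$. By Eq.~(\ref{LR}), the marginal on $B(x,r)$ changes negligibly up to the time $r/2v_0$. By Eq.~(\ref{cool}), it is then negligibly far from $\psi_{B(x,r)}$. This is (I).

For (S) we need a variant of the circuit decompositions of Ref.~\cite{HHKL}. For a {\em unitary} evolution $U$ as above and $R\ge r_0$, there is a unitary $W$ of range $O(R)$ such that $\|W^\dagger OW-U^\dagger OU\|$ obeys a bound of the form (\ref{LR}).

To see this, tile $\Lambda$ with boxes of side between $R$ and $2R$. Colour them with a bounded number of colours so that equal colours are more than $4R$ apart. Let $U_j$ be the evolution under the terms centred in boxes of the first $j$ colours. Then $U$ is the ordered product of the factors $U_{j-1}^\dagger U_j$. Each factor is generated by the sum of $U_{j-1}^\dagger(s)H_{\rm box}(s)U_{j-1}(s)$ over the boxes of colour $j$. In each summand, delete from $U_{j-1}$ the terms not contained within distance $2R$ of that box. The summands now have disjoint supports, and the product $W$ of the modified factors has range $O(R)$.

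To bound the error for $O$ on $A$, first delete all terms farther than a large multiple of $R$ from $A$. This leaves $W^\dagger OW$ unchanged and alters $U^\dagger OU$ by at most (\ref{LR}). Only $O(|A|)$ boxes remain, and by Duhamel's formula each contributes an error ${\rm poly}(R,t)\,e^{(v_0t-R)/2r_0}\|O\|$.

Now evolve a product state under Eq.~(\ref{master}) for a time $t$. Alternate Hamiltonian steps with single-atom decay steps, so finely that the total Trotter error is below $e^{-\gamma t}$. Represent each decay step by an on-site unitary with a fresh ancilla. Moving these unitaries to the end changes neither the supports nor the norms of the Hamiltonian terms. The decomposition above, with $R=2v_0t$, and Eq.~(\ref{cool}) give a unitary of range $O(t)$ with error at most $C|A|e^{-ct}$. Counting the coolant atoms as ancillas, this is (S). The proof of the main result is complete.

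\section{Concrete examples}\label{examples}

We begin with a case in which the device is simple. We then verify (S) and (I) for tensor network states, and finish with a family which has a sharp cooling threshold.

\subsection{Graph states}

For a graph state with finite-range stabilisers $S_x=\sigma^{\rm x}_x\prod_{y\sim x}\sigma^{\rm z}_y$, the familiar operators $L_x=\sigma^{\rm z}_x(1-S_x)/2$~\cite{Kraus} can be used in Eq.~(\ref{Hint}). This needs one coolant atom per qubit. Conjugation by the controlled-phase gates of the graph turns $L_x$ into $\ket+\bra-_x$ and splits Eq.~(\ref{master}) into independent, identical pairs of atoms. In each pair the number $\ket-\bra-+n_k$ changes only through emission into $\ket0$, which lowers it. The only state which never reaches $\ket e$ is $\ket{+,0}$. Hence Eq.~(\ref{cool}) holds for every $\eta>0$. For two qubits this gives a maximally entangled stationary state with unit fidelity.

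\subsection{Gapped paths and tensor network states}\label{paths}

Let $H(s)$, $0\le s\le1$, be a finite-range Hamiltonian whose terms and their derivatives are bounded and continuous in $s$. Suppose its ground space is separated from the rest of the spectrum by a uniform gap. The spectral flow theorem~\cite{BMNS,NSY} then provides a unitary which maps the ground space of $H(0)$ onto that of $H(1)$. It is generated in unit time by a bounded interaction with negligible tails. Removing the tails beyond a range $r_0$ changes an evolved observable on $A$ by $|A|$ times a negligible function of $r_0$~\cite{NSY}.

The decomposition of Section~\ref{necessity}, with $R=r_0^{D+2}$, now gives (S) whenever $H(0)$ has a unique ground state made by a circuit of bounded range. Throughout the trivial gapped phase, coolability is therefore equivalent to (I).

Condition (I) follows too if the path is {\em locally gapped}. By this we mean three things. The terms of $H(s)$ are positive semidefinite and annihilate its ground state. For every ball $X$, the sum $H_X(s)$ of the terms inside $X$ has a uniform gap above zero. All states in the kernel of $H_X(0)$ agree beyond a bounded distance from the boundary of $X$.

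Indeed, let $U_X$ be the spectral flow of $H_X(s)$ for $X=B(x,2r)$. Both $\psi$ and any state $\varphi$ as in (I) lie in the kernel of $H_X(1)$. For $O$ on $B(x,r)$, the operator $U_X^\dagger OU_X$ is negligibly far from one on $B(x,3r/2)$. On that ball $U_X^\dagger\varphi U_X$ and $U_X^\dagger\psi U_X$ coincide when $r$ is large. This gives (I).

Every PEPS joined to an isometric injective PEPS by a locally gapped path is thus coolable, however far its tensors are from isometries. For this class, we obtain the logarithmic preparation time anticipated in Ref.~\cite{Baruah}.

The lattice states treated there are a special case. Deform nearly isometric tensors linearly into their polar isometries, and restrict each site to the image of its tensor by an on-site penalty. For adjacent edges, the sum $h+h'$ of the parent projectors has a kernel of constant dimension and, by continuity, a gap $1-\kappa$ with $\kappa$ small. So $\{h,h'\}\ge-\kappa(h+h')$, and summation gives $H_X^2\ge\frac12H_X$ for every $X$, as in Ref.~\cite{Schuch}. Every injective MPS, including the AKLT state, becomes nearly isometric after blocking a bounded number of sites~\cite{Baruah}. All of these states can therefore be cooled by single-atom decay.

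\subsection{The Ising family}

On the square lattice, consider the PEPS~\cite{VWPC}
\begin{equation}
\ket{\psi_\beta}\propto\sum_{s\in\{\pm1\}^N}\exp\Big(\frac\beta2\sum_{\langle xy\rangle}s_xs_y\Big)\ket s,\qquad\beta\ge0 .
\end{equation}
We show that it is coolable if and only if $\beta<\beta_c=\frac12\ln(1+\sqrt2)$.

Let $p_x$ be the Ising distribution of $s_x$ given its four neighbours. Let $1-h_x$ project spin $x$ onto $\sum_{s_x}\sqrt{p_x(s_x)}\ket{s_x}$, controlled by those neighbours. Then $h_x\ket{\psi_\beta}=0$, and $h_x=\ket-\bra-_x$ at $\beta=0$. The operator $H_X$ is a direct sum over the configurations of the boundary spins of $X$. Each summand is similar to minus the generator of the heat-bath Glauber dynamics with that boundary condition. On squares with any boundary condition, and on tori, this dynamics has a gap which is uniform in the size and on compact subsets of $[0,\beta_c)$~\cite{MOS}. Raising $\beta$ from zero is therefore a locally gapped path, and Section~\ref{paths} applies.

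For $\beta\ge\beta_c$ the magnetisation in $\psi_\beta$ vanishes by symmetry. The spin correlation on large tori is at least $c\,d(x,y)^{-1/4}$, by the exact critical solution~\cite{MW} and Griffiths' inequality. Condition (S) would make this correlation negligible, so no device achieves Eq.~(\ref{cool}).

\section{Conclusions}\label{concl}

We have characterised the pure lattice states which a static, frustration-free interaction of finite range and single-atom decay can prepare exactly at a size-independent rate. For all of them one laser frequency and a time $O(\log(N/\varepsilon))$ suffice. Neither condition can be dropped. The toric code satisfies (I) but not (S)~\cite{KP}. The state proportional to $\ket{0\cdots0}+2^{-N}\ket{1\cdots1}$ satisfies (S) but not (I).

The result concerns scaling. In the general construction the range of $H_{\rm Int}$ and the number of coolant atoms per site are very large constants, and we have not optimised $\eta$ or $\gamma$. The interaction is built from knowledge of the target, so this is not a method for finding an unknown ground state. We also use the geometry of a finite-dimensional lattice, and do not cover the expander graphs of Ref.~\cite{Baruah}. It remains open whether a gapped parent Hamiltonian alone, without a path, makes an injective PEPS coolable.

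\end{document}
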